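\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Stationary segregated configurations]{Optimal regularity of stationary segregated configurations for the fractional Laplacian}
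\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider segregated densities of finite energy that are stationary for the fractional Laplacian of order $s\in(0,1)$. We prove that they are of class $C^{0,\alpha^*}$, where
\[
\alpha^*=\begin{cases} s&\text{if } s\le 1/2,\\ 2s-1&\text{if } s>1/2.\end{cases}
\]
Tortone and Zilio reached this exponent for densities already known to be $C^{0,\alpha}$ for every $\alpha<\alpha^*$, with $C^{1,\tau}$ reaction terms. Here no continuity is assumed, and the reaction terms need only be measurable. For $s>1/2$ we raise the exponent to $s$ outside the closure of a $C^{1,\alpha}$ hypersurface, along which one density is segregated from itself. In particular, any H\"older exponent above $2s-1$ improves to $s$. Examples show that the exponents are sharp, and that vanishing orders strictly between $2s-1$ and $s$ do occur.
\end{abstract}
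\maketitle

\section{Introduction}

The study of a free boundary begins with a modulus of continuity for the solution, since the blow-up analysis of the interface depends on it. For minimizers, such a modulus comes from comparison with competitors. For general critical points only variational identities are available, and some regularity is usually written into the definition of solution. We show that, in segregation problems driven by the fractional Laplacian, the identities alone give the optimal regularity.

Segregated configurations describe densities that diffuse and repel each other so strongly that their supports become disjoint. For standard diffusion their regularity was studied by Conti, Terracini and Verzini \cite{CTV}, Caffarelli and Lin \cite{CL}, Noris, Tavares, Terracini and Verzini \cite{NTTV}, and Soave and Zilio \cite{SZ}. Tavares and Terracini \cite{TT} described the nodal set of Lipschitz critical configurations. The fractional theory was started by Terracini, Verzini and Zilio \cite{TVZ1,TVZ2}, and continued by Wang and Wei \cite{WW}, De Silva and Terracini \cite{DT}, and Tortone and Zilio \cite{TZ}. Our starting point is the main theorem of \cite{TZ}, which we recall after fixing the notation.

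\medskip
\noindent\textbf{Notation.} Let $s\in(0,1)$, $a=1-2s$ and $d=n-2s$. We set $\alpha^*=s$ if $s\le1/2$ and $\alpha^*=2s-1$ if $s>1/2$. Points of $\R^{n+1}$ are written $X=(x,y)$, and $\R^n$ is identified with $\{y=0\}$. For $x\in\R^n$, the half-ball $B_r^+(x)=B_r(x)\cap\{y>0\}$ has spherical boundary $\partial^+B_r^+(x)$ and flat boundary $D_r(x)=B_r(x)\cap\R^n$. We write $L_a=\dv(y^a\nabla\,\cdot\,)$ and $\partial_\nu^a=-\lim_{y\to0}y^a\partial_y$, and $H^{1,a}$ is the Sobolev space with weight $y^a$ (see \cite{FKS,Nek}). The reaction terms $f_1,\dots,f_k\colon\R\to\R$ are locally bounded Borel functions, and
\[
\ff(\uu)=(f_1(u_1),\dots,f_k(u_k)),\qquad F(\uu)=\sum_{i=1}^k\int_0^{u_i}f_i(t)\de t .
\]
Finally, $\ee_1,\dots,\ee_k$ is the standard basis of $\R^k$.

\begin{definition}\label{def}
The class $\mathcal S^s(B_R^+)$ of \emph{stationary configurations} consists of the maps $\uu\in H^{1,a}_\loc(B_R^+\cup D_R;\R^k)$, with $\uu\cdot\ff(\uu)$ and $F(\uu)$ in $L^1_\loc(D_R)$, such that
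\begin{itemize}
\item[(S1)] $L_au_i=0$ in $B_R^+$, and $u_iu_j=0$ a.e.\ on $D_R$ for $i\ne j$;
\item[(S2)] for every $\phi\in C_c^\infty(B_R)$,
\[
\int_{B_R^+}y^a\nabla\uu\cdot\nabla(\phi\uu)=\int_{D_R}\phi\,\uu\cdot\ff(\uu);
\]
\item[(S3)] for every $x\in D_R$ and a.e.\ $r<R-|x|$, with all sets centered at $x$,
\[
r\int_{\partial^+B_r^+}y^a\big(|\nabla\uu|^2-2|\partial_r\uu|^2\big)
=d\int_{B_r^+}y^a|\nabla\uu|^2-2n\int_{D_r}F(\uu)+2r\int_{\partial D_r}F(\uu).
\]
\end{itemize}
\end{definition}

Condition (S2) is the weak form of $u_i(\partial^a_\nu u_i-f_i(u_i))=0$, and (S3) is the Poho\v{z}aev identity. The class $\mathcal G^s(B_1^+)$ of \cite{TVZ1,TZ} contains the extensions of the limits of strongly competing fractional systems. It is defined by the same conditions together with two more:
\begin{itemize}
\item[(G1)] $\uu$ is locally $C^{0,\alpha}$ up to $D_1$, for every $\alpha<\alpha^*$;
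\item[(G2)] each $f_i$ is non-negative and of class $C^{1,\tau}$, with $f_i(0)=0$.
\end{itemize}

\begin{theorem*}[{\cite[Theorem 1.4]{TZ}; \cite{TVZ1} for $s=1/2$}]
Every $\uu\in\mathcal G^s(B_1^+)$ belongs to $C^{0,\alpha^*}_\loc(B_1^+\cup D_1)$.
\end{theorem*}

This result passes from the exponents below $\alpha^*$ to the endpoint, and (G1) is what bounds the Almgren frequency from below in its proof. Our main theorem dispenses with both (G1) and (G2).

\begin{theorem}\label{main}
Let $n,k\ge1$, $s\in(0,1)$ and $\uu\in\mathcal S^s(B_1^+)$. Assume either that $\uu$ is locally bounded in $B_1^+\cup D_1$, or that
\begin{equation}\label{growth}
|f_i(t)|\le C(1+|t|^{p-1})\qquad\text{for some $p\in[2,\infty)$ with $(n-2s)p\le2n$}.
\end{equation}
Then $\uu\in C^{0,\alpha^*}_\loc(B_1^+\cup D_1)$. If $|f_i|\le\Lambda$ for all $i$, then
\begin{equation}\label{estimate}
\|\uu\|_{C^{0,\alpha^*}(\overline{B_{1/2}^+})}\le C(n,s)\Big(\|y^{a/2}\uu\|_{L^2(B_1^+)}+\Lambda\Big).
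\end{equation}
\end{theorem}

The constant does not depend on the number of densities, and \eqref{growth} includes the critical Sobolev growth. Through the extension of Caffarelli and Silvestre \cite{CS} we obtain a nonlocal version. We normalize the Gagliardo seminorm so that $[\,\cdot\,]_{H^s}^2$ equals the energy of the extension.

\begin{corollary}\label{nonlocal}
Let $\Omega\subset\R^n$ be open and bounded, and let the $f_i$ be continuous and satisfy \eqref{growth}. Let $\uu\in H^s(\R^n;\R^k)$ satisfy $u_iu_j=0$ a.e.\ in $\Omega$ for $i\ne j$. Suppose that, for every $\phi\in C_c^\infty(\Omega)$, the functional $\frac12[\vv]^2_{H^s}-\int_\Omega F(\vv)$ has zero derivative at $t=0$ along $\vv=(1+t\phi)\uu$ and along $\vv=\uu\circ(\mathrm{id}+t\nabla\phi)$. Then $\uu\in C^{0,\alpha^*}_\loc(\Omega)$.
\end{corollary}

When $s>1/2$, the exponent $\alpha^*$ is smaller than the natural exponent $s$. The known obstruction \cite{TVZ2} is the self-segregated profile
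\[
P_e(x,y)=\big((x\cdot e)^2+y^2\big)^{s-1/2},\qquad e\in\R^n,\ |e|=1 .
\]
Our second theorem determines exactly where $C^{0,s}$ regularity fails. For $x$ in the free boundary $\Gamma(\uu)=\{x\in D_1:\uu(x)=0\}$, we define the truncated vanishing order
\begin{equation}\label{order}
\gamma(x)=\min\Big\{s,\ \liminf_{r\to0}\frac{\log H(x,r)}{2\log r}\Big\},\qquad
H(x,r)=\frac1{r^{d+1}}\int_{\partial^+B_r^+(x)}y^a|\uu|^2 .
\end{equation}

\begin{theorem}\label{structure}
Let $s>1/2$, let $\uu$ be as in Theorem \ref{main}, and let $\Sigma=\{x\in\Gamma(\uu):\gamma(x)=2s-1\}$.
\begin{itemize}
\item[(i)] The map $\uu$ is locally $C^{0,s}$ in $(B_1^+\cup D_1)\setminus\overline\Sigma$. Near a point of $\overline\Sigma\cap D_1$ it is not $C^{0,\beta}$ for any $\beta>2s-1$. If $\Sigma=\emptyset$, then \eqref{estimate} holds with $s$ in place of $\alpha^*$.
\item[(ii)] The set $\Sigma$ is relatively open in $\Gamma(\uu)$, and it is a $C^{1,\alpha}$ hypersurface of $\R^n$ for every $\alpha<2-2s$. Near each of its points all the traces but one vanish, and the remaining one has the same strict sign on both sides of $\Sigma$.
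\item[(iii)] The set $\{2s-1<\gamma<s\}$ is contained in $\overline\Sigma$. It has Hausdorff dimension at most $n-2$, and it is empty if $n=1$.
\end{itemize}
\end{theorem}

Thus a configuration that is $C^{0,\beta}$ for one $\beta>2s-1$ is locally $C^{0,s}$. The following examples show that $\alpha^*$ cannot be increased, and that the dimension $n-2$ in (iii) is attained for $s$ close to $1/2$.

\begin{proposition}\label{examples}
Let $\ff=0$ and $U_\pm=\big(\sqrt{x_1^2+y^2}\pm x_1\big)^s$. Then $(U_+,U_-)\in\mathcal G^s(B_1^+)$ for all $s$, and $P_e\in\mathcal G^s(B_1^+)$ for $s>1/2$. Moreover, let $n\ge2$, $m\ge3$, and let $K_m\subset\R^2$ be the union of $m$ equally spaced half-lines from the origin. If $s>1/2$ is close enough to $1/2$, then $\mathcal G^s(B_1^+)$ contains a non-trivial non-negative function that vanishes on $K_m\times\R^{n-2}$ and is homogeneous of a degree in $(2s-1,s)$.
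\end{proposition}

In \cite[Corollary 3.2]{TZ}, $C^{0,s}$ regularity is proved under the hypothesis that the frequency is at least $s$ on the whole free boundary. The discussion after that corollary states that the frequency is either $2s-1$ or at least $s$. By Proposition \ref{examples} this alternative can fail. The conclusion drawn from it, that absence of self-segregation implies $C^{0,s}$ regularity, is nevertheless true by Theorem \ref{structure}.

Let us comment on the proofs. Dimension reduction, used in this context in \cite{TVZ1,WW}, excludes small positive frequencies once the solutions are known to be compact. It says nothing about points of frequency zero, where $\uu$ could be discontinuous or vanish logarithmically. Near such a point only one density is present, and it is the Riesz potential of a measure $\mu$, up to sign and to a regular term. We show that (S3) forces $\mu(D_r)$ to decay faster than $r^{d}$, by a power of $r$, at $\mu$-almost every point. This is incompatible with a small frequency unless $\mu=0$.

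For $s\ne1/2$ the gain comes from Marstrand's theorem, which was applied to stationary nonlocal problems by Millot, Sire and Wang \cite{MSW} and by Millot, Pegon and Schikorra \cite{MPS}. For $s=1/2$ the number $d$ is an integer, and that argument fails. We then use the positive stress tensor of the Riesz interaction and a Monge--Amp\`ere duality, in the spirit of Serre's compensated integrability \cite{Serre}. This tensor has been combined with compensated integrability for Euler--Riesz systems by Alves, Grafakos and Tzavaras \cite{AGT,AT}. Part (ii) of Theorem \ref{structure} is a theorem of Allard type \cite{All} for $\mu$, and its proof selects scales as in Serra \cite{Serra}. Improvement of flatness for stationary nonlocal minimal surfaces is proved in \cite{IF}.

Similar questions arise for the local Bernoulli problem. Kriventsov and Weiss \cite{KW} assume their stationary solutions to be Lipschitz, and the regularity of stationary solutions has since been studied by De Philippis, Hirsch and Nahon \cite{DHN} and by Restrepo \cite{Res}. We do not discuss here which stationary configurations are limits of competing systems.

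\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:almgren} contains the basic estimates and a monotonicity formula that tolerates rough reaction terms. In Section \ref{sec:cont} we prove H\"older continuity with a small exponent, and in Section \ref{sec:opt} we deduce Theorem \ref{main}. Section \ref{sec:self} deals with self-segregation and contains the proofs of Theorem \ref{structure} and Proposition \ref{examples}.

\section{Monotonicity formulas of Almgren type}\label{sec:almgren}

We first collect what follows from Definition \ref{def} without continuity. Unless otherwise stated, constants depend only on $n$ and $s$. A subscript $\delta$ denotes convolution, in the variable $x$ only, with a radial mollifier of width $\delta$.

For a smooth compactly supported field $Y$ tangent to $\{y=0\}$, let
\[
\mathcal B(v;Y)=\int_{\{y>0\}}y^a\Big[|\nabla v|^2\Big(\dv Y+a\frac{Y_{n+1}}y\Big)-2\nabla v\cdot DY\,\nabla v\Big].
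\]
This is the derivative at $t=0$ of the energy of $v\circ(\mathrm{id}-tY)$. Integrating in $r$, we see that (S3) is equivalent to
\begin{equation}\label{inner}
\sum_i\mathcal B(u_i;\nabla\Psi)=2\int_{D_R}F(\uu)\,\Delta_x\Psi
\end{equation}
for all $\Psi\in C_c^\infty(B_R)$ that are radial about some point of $D_R$. The rescaled map $\uu(x+r\,\cdot)/M$ is again stationary, with reaction terms $r^{2s}f_i(M\,\cdot)/M$.

\subsection{Local boundedness and linear estimates}

\begin{lemma}\label{bounded}
Under \eqref{growth}, stationary configurations are locally bounded up to the flat boundary. If $|f_i|\le\Lambda$, then for every half-ball contained in the domain
\begin{equation}\label{sup}
\sup_{B^+_{3r/4}(x)}|\uu|\le C\Big(r^{-d-2}\int_{B_r^+(x)}y^a|\uu|^2\Big)^{1/2}+C\Lambda r^{2s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=|\uu|^2$ and $q=\max_i|f_i(u_i)|$. By segregation, $|\uu\cdot\ff(\uu)|\le q|\uu|$ on $\{y=0\}$. Mollifying (S2), we get for $\phi\ge0$
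\[
\int y^a\Big(\tfrac12\nabla W_\delta\cdot\nabla\phi+(|\nabla\uu|^2)_\delta\,\phi\Big)\le\int_{\R^n}(q|\uu|)_\delta\,\phi .
\]
The function $W_\delta$ is locally bounded, by the trace inequality on horizontal slices. By the Cauchy--Schwarz inequality, $v=(W_\delta+\eps^2)^{1/2}$ satisfies $|\nabla v|^2\le(|\nabla\uu|^2)_\delta$. We may therefore replace $\phi$ with $\phi/v$, which gives $\int y^a\nabla v\cdot\nabla\phi\le\int(q|\uu|)_\delta\,\phi/v$. Letting $\delta\to0$ and then $\eps\to0$, we find
\[
\int y^a\nabla|\uu|\cdot\nabla\phi\le\int_{\R^n}q\phi .
\]
If $q\le\Lambda$, the even reflection of $|\uu|+\Lambda y^{2s}/(2s)$ is a subsolution of $\dv(|y|^a\nabla\,\cdot\,)$, and \eqref{sup} is the local maximum principle of \cite{FKS}.

Under \eqref{growth}, $z=1+|\uu|$ is a subsolution with $\partial_\nu^az\le Vz$, where $V=Cz^{p-2}\in L_\loc^{p/(p-2)}$. This is the setting of the Brezis--Kato argument \cite{BK}. One tests with $\phi^2z\min(z,M)^{2l}$, and absorbs the part of $V$ above a large level by the trace embedding into $L^p$. It follows that $z$, and hence $V$, is locally integrable to every power. Moser's iteration then bounds $z$.
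\end{proof}

From now on we may assume that $\uu$ and the $f_i$ are bounded. We may also assume that $n\ge2$, so that $d>0$. Indeed, adding a horizontal variable $t$ on which $\uu$ does not depend preserves (S1), (S2) and \eqref{inner}: the slices of a radial function are radial, and $\partial_t^2\Psi$ has zero integral in $t$.

We call $\uu$ \emph{normalized} if
\[
\uu\in\mathcal S^s(B_8^+),\qquad|\uu|\le1,\qquad|f_i|\le\Lambda\le1 .
\]
Testing (S2) with the square of a cut-off function then gives $\int_{B_7^+}y^a|\nabla\uu|^2\le C$.

\begin{lemma}\label{test}
Let $\uu$ be normalized. Let $\zeta\in H^{1,a}\cap L^\infty$ have compact support in $B_8^+\cup D_8$, and suppose that its trace vanishes a.e.\ on $\{|u_i|\le\eps\}$ for some $\eps>0$. Then
\[
\int y^a\nabla u_i\cdot\nabla\zeta=\int_{D_8}f_i(u_i)\zeta .
\]
For a continuous map of locally finite energy that satisfies \emph{(S1)}, condition \emph{(S2)} holds if and only if $\partial_\nu^au_i=f_i(u_i)$ weakly on $\{u_i\ne0\}\cap\R^n$ for every $i$.
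\end{lemma}

\begin{proof}
Since $\uu$ is bounded, (S2) extends by approximation to compactly supported $\phi\in H^{1,a}\cap L^\infty$. Take $\phi=\zeta u_i/\max(u_i^2,\eps^2)$. Then $\phi\uu$ and $\zeta\ee_i$ have the same trace. As $\uu$ is $L_a$-harmonic, they give the same value when paired with $\uu$ in the Dirichlet form. This proves the identity, and with it one implication of the last statement. For the other, test the equation of $u_i$ with $\phi\,\mathrm{sign}(u_i)(|u_i|-\eps)_+$ and let $\eps\to0$.
\end{proof}

We shall use two standard linear estimates. First, let $X_0\in\{y\ge0\}$ and let $v\in H^{1,a}$ be $L_a$-harmonic in $B_r(X_0)\cap\{y>0\}$. Suppose that on $B_r(X_0)\cap\R^n$ either $v=0$ or $|\partial_\nu^av|\le\Lambda$. Then
\begin{equation}\label{linear}
r^s[v]_{C^{0,s}(B_{r/2}(X_0)\cap\{y>0\})}\le C\big(\sup|v|+\Lambda r^{2s}\big).
\end{equation}
Indeed, solutions with zero Dirichlet or Neumann datum have locally bounded $x$-derivatives of every order (see \cite[Section 2]{CSS}), and the equation then bounds $y^a\partial_yv$. A bounded Neumann datum is removed by subtracting its Riesz potential. This gives every H\"older exponent below $\min(1,2s)$.

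Second, let
\[
E(x,r)=\frac1{r^{d}}\int_{B_r^+(x)}y^a|\nabla\uu|^2,\qquad \mathbf m=\uu(x,r/2).
\]
The Poincar\'e inequality of \cite{FKS} and the interior estimates give
\begin{equation}\label{poincare}
r^{-d-2}\int_{B_r^+(x)}y^a|\uu-\mathbf m|^2\le CE(x,r).
\end{equation}
By the trace inequalities, $CE(x,r)$ also bounds the mean of $|\uu-\mathbf m|^2$ on $D_r(x)$. It likewise bounds its weighted mean on $\partial^+B_t^+(z)$, whenever $B_t^+(z)\subset B_r^+(x)$ and $t\ge r/2$.

\begin{lemma}\label{glue}
Let $\uu$ be normalized and continuous up to $D_6$, and let $0<\alpha\le s$. If $|\uu(X)|\le M|X-x|^\alpha$ for all $X\in B_8^+$ and $x\in\Gamma(\uu)\cap D_6$, then $[\uu]_{C^{0,\alpha}(B_5^+)}\le C(1+M)$.
\end{lemma}

\begin{proof}
For $X\in B_5^+$ let $\rho(X)=\min\{1,\dist(X,\Gamma(\uu)\cap D_6)\}$. In $B_{\rho(X)}(X)$ we have $|\uu|\le C(1+M)\rho(X)^\alpha$. The intersection of this ball with $\R^n$ is connected and contains no zero of $\uu$. On it, one component has a bounded Neumann datum and the others vanish. If $|X-X'|<\rho(X)/2$, we apply \eqref{linear} to that component and to the unit linear combinations of the others. Otherwise $\rho(X),\rho(X')\le3|X-X'|$, and the bounds on $|\uu(X)|$ and $|\uu(X')|$ suffice.
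\end{proof}

\subsection{A truncated frequency}

The reaction terms will be absorbed by adding a power of $r$ to the energy. Related truncations are used for obstacle problems in \cite{CSS,FRS}.

\begin{proposition}\label{mono}
Let $\uu$ be normalized, $x\in D_6$, $\sigma\in[s,2s]$ and $0<\bar\gamma<\sigma$. Assume that $|\uu|\le Kr^{2\sigma-2s}$ a.e.\ on $D_r(x)$ for all $r\le1$. There are positive constants $A$ and $C$, depending only on $n,s,\sigma,\bar\gamma,K$, such that
\[
N(x,r)=\frac{E(x,r)+Ar^{2\sigma}}{H(x,r)}\in(0,+\infty]
\]
has the following properties for $r\in(0,1]$.
\begin{itemize}
\item[(i)] The functions $E+Ar^{2\sigma}$ and $\min\{N,\bar\gamma\}$ are non-decreasing in $r$.
\item[(ii)] Where $H>0$, we have $2NH-4Ar^{2\sigma}\le rH'\le2NH$.
\item[(iii)] If $N(x,R)\le\alpha<\bar\gamma$, then $H(x,r)\ge(r/R)^{2\alpha}H(x,R)$ for $r\le R$.
\item[(iv)] If $0<\alpha\le\bar\gamma$ and $N(x,\cdot)\ge\alpha$ on $(0,1]$, then $|\uu(X)|\le C|X-x|^\alpha$ in $B_8^+$.
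\end{itemize}
\end{proposition}

\begin{proof}
The functions $E$ and $H$ are locally absolutely continuous in $r$. Set
\[
I=\frac r2H'=r^{-d}\int_{\partial^+B_r^+}y^a\,\uu\cdot\partial_r\uu,\qquad
\mathcal R=r^{1-d}\int_{\partial^+B_r^+}y^a|\partial_r\uu|^2,
\]
so that $I^2\le H\mathcal R$. On $\{y=0\}$, both $|\uu\cdot\ff(\uu)|$ and $|F(\uu)|$ are at most $|\uu|$. Hence (S2) and (S3) give, with $b=C(n)K$ and for a.e.\ $r$,
\[
|I-E|\le br^{2\sigma},\qquad|rE'-2\mathcal R|\le br^{2\sigma}.
\]
Choose $A\ge b$ with $2\sigma A-b\ge2\bar\gamma(A+b)$, and let $\widetilde E=E+Ar^{2\sigma}$. Then $\widetilde E'\ge0$ and $0\le\widetilde E-I\le(A+b)r^{2\sigma}$, which proves (ii). Where $N\le\bar\gamma$ we have $I/H\le\bar\gamma$, and therefore
\[
rHN'=r\widetilde E'-\frac{2I\widetilde E}H\ge(2\sigma A-b)r^{2\sigma}-\frac{2I}H(\widetilde E-I)\ge0 .
\]
Since $N$ is continuous with values in $(0,+\infty]$, (i) follows. Property (iii) is obtained by integrating the upper bound in (ii).

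In case (iv) we have $\widetilde E\ge\alpha H$, so $(r^{-2\alpha}H)'\ge-4Ar^{2\sigma-2\alpha-1}$. Integration from $r$ to $1$ gives $H\le Cr^{2\alpha}$, and we conclude by \eqref{sup}.
\end{proof}

If $\ff=0$ and $\uu\not\equiv0$, the same computation applies with $A=b=0$, and $H>0$ by analyticity in $\{y>0\}$. We recover the formula of \cite{TVZ2}: $E/H$ is non-decreasing, and it is constantly equal to $\gamma$ only if $\uu$ is $\gamma$-homogeneous about $x$.

\section{Continuity of stationary profiles}\label{sec:cont}

This section contains the main step of the proof of Theorem \ref{main}. We state the result first.

\begin{proposition}\label{small}
There is $\eps_0=\eps_0(n,s)\in(0,s/2)$ such that every normalized configuration is continuous up to $D_6$ and satisfies
\[
|\uu(X)|\le C|X-x|^{\eps_0}\quad\text{for }x\in\Gamma(\uu)\cap D_6,\qquad[\uu]_{C^{0,\eps_0}(B_5^+)}\le C .
\]
\end{proposition}

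\subsection{One-phase configurations}

We say that $\uu$ is \emph{one-phase} in a half-ball if $w=u_1$ is non-negative in it and the other components vanish on its flat boundary. In this subsection and the next, $\uu$ is normalized and one-phase in $B_8^+$. Let $g=f_1(w)\chi_{\{w>0\}}$ on $D_8$, and define
\begin{equation}\label{mu}
\langle\mu,\phi\rangle=\int_{D_8}g\phi-\int_{B_8^+}y^a\nabla w\cdot\nabla\phi .
\end{equation}
This quantity depends only on the trace of $\phi$. Given $\phi\ge0$, apply Lemma \ref{test} with $\zeta=\phi\min\{1,(w/\eps-1)_+\}$, discard the non-negative term containing $|\nabla w|^2$, and let $\eps\to0$. We obtain $\langle\mu,\phi\rangle\ge0$. Thus $\mu$ is a Radon measure on $D_8$, and $\partial_\nu^aw=g-\mu$. We set
\[
\theta(x,r)=\frac{\mu(D_r(x))}{r^d},\qquad M(x,r)=\frac1{r^{d+1}}\int_{\partial^+B_r^+(x)}y^aw .
\]

\begin{lemma}\label{measure}
For $x\in D_6$ and a.e.\ $r<2$,
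\begin{equation}\label{mean}
|r\,\partial_rM(x,r)-\theta(x,r)|\le Cr^{2s}.
\end{equation}
Moreover, $\theta\le C$ on $D_6\times(0,1]$, and $\int_{D_4}|x-z|^{-d}\de\mu(z)\le C$ for every $x\in\R^n$. Finally,
\begin{equation}\label{vanish}
\liminf_{r\to0}\fint_{D_r(x)}w=0\qquad\text{for $\mu$-a.e.\ $x$}.
\end{equation}
\end{lemma}

\begin{proof}
Radial test functions in \eqref{mu} give $r\partial_rM=\theta-r^{-d}\int_{D_r(x)}g$, and hence \eqref{mean}. Since $M$ is bounded, $\int_0^2\theta(x,r)\de r/r\le C$. This implies the bounds on $\theta$ and on the potential.

Let $\phi\ge0$ be a cut-off function. Then $\phi w_\delta\to\phi w$ in $H^{1,a}$, and $\phi w_\delta$ has a smooth trace. Hence $\int\phi w_\delta\de\mu\to\langle\mu,\phi w\rangle$, which is zero by (S2). Fatou's lemma gives \eqref{vanish}.
\end{proof}

We now express the Poho\v{z}aev identity in terms of $\mu$. The computation is familiar from the theory of Riesz gases (see for instance \cite{Due}). For measures $\lambda,\lambda'$ on $\R^n$, let
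\[
Q(\Phi;\lambda,\lambda')=\iint\frac{(\nabla\Phi(x)-\nabla\Phi(z))\cdot(x-z)}{|x-z|^{d+2}}\de\lambda(x)\de\lambda'(z),
\]
and write $Q(\Phi;\lambda)=Q(\Phi;\lambda,\lambda)$.

\begin{lemma}\label{virial}
Let $\bar\mu$ be the restriction of $\mu$ to $D_4$. For every $\Phi\in C_c^2(D_3)$,
\begin{equation}\label{vir1}
|Q(\Phi;\bar\mu)|\le C\mu(D_4)\|\nabla\Phi\|_\infty+C\Lambda\|D^2\Phi\|_\infty .
\end{equation}
If $s>1/2$, then also
\begin{equation}\label{vir2}
|Q(\Phi;\bar\mu)|\le C\int|\nabla\Phi|\de\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar g=g\chi_{D_4}$ and $\lambda=\bar g\de x-\bar\mu$. Let $G(X)=c_0|X|^{-d}$ be the $L_a$-harmonic function with $\partial_\nu^aG=\delta_0$. By Lemma \ref{measure}, $G*|\lambda|\le C$, so $V=G*\lambda$ is bounded and has finite energy. The function $\varphi=w-V$ is bounded and $L_a$-harmonic, with zero Neumann datum on $D_4$. Hence $\nabla_x\varphi$ is continuous and bounded by $C$ on $D_3$. We claim that
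\begin{equation}\label{vir0}
c_0d\,Q(\Phi;\lambda)=2\int\nabla\Phi\cdot\nabla_x\varphi\de\lambda+2\int_{\R^n}F(\uu)\Delta\Phi .
\end{equation}

Suppose first that $\Phi$ is smooth and radial about some point, and let $\Psi$ be its radial extension to $\R^{n+1}$. Let $v=(u_i)_\delta$. Its $x$-derivatives are continuous up to $\{y=0\}$. So is $y^a\partial_yv$, because $\partial_y(y^a\partial_yv)=-y^a\Delta_xv$. The integrand of $\mathcal B(v;Y)$ is the divergence of $y^a\big(|\nabla v|^2Y-2(Y\cdot\nabla v)\nabla v\big)$. Since $\partial_y\Psi=O(y)$, we get
\[
\mathcal B(v;\nabla\Psi)=-2\int_{\R^n}(\nabla\Phi\cdot\nabla_xv)\,\partial_\nu^av .
\]
For $i\ge2$ this vanishes, as $v$ has zero trace. For $i=1$ we have $v=V_\delta+\varphi_\delta$ and $\partial^a_\nu v=\lambda_\delta$ on $D_3$. Symmetrizing the kernel of $\nabla_xV_\delta$, we find
\[
\mathcal B(w_\delta;\nabla\Psi)=c_0d\,Q(\Phi;\lambda_\delta)-2\int\nabla\Phi\cdot\nabla_x\varphi_\delta\,\lambda_\delta .
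\]
The kernel of $Q$ is continuous off the diagonal. Together with its mollifications it is bounded by a multiple of $|x-z|^{-d}$, which is integrable for $|\lambda|\otimes|\lambda|$. So we may let $\delta\to0$, and \eqref{inner} gives \eqref{vir0}. For a general $\Phi$, the function $\Phi_\delta$ is a superposition of radial functions. Both sides of \eqref{vir0} are linear and continuous for the $C^2$ norm, so the claim follows.

In \eqref{vir0}, every term containing $\bar g$ or $F$ is bounded by $C\Lambda\|D^2\Phi\|_\infty$. This proves \eqref{vir1}.

If $s>1/2$, then $|x|^{-d-1}$ is locally integrable in $\R^n$. Thus the trace of $V$ is in $W^{1,1}_\loc$, the gradient $\nabla_x(G*\bar g)$ is bounded, and the terms of $Q(\Phi;\lambda)$ containing $\bar g$ converge absolutely without symmetrization. Then \eqref{vir0} becomes
\[
c_0d\,Q(\Phi;\bar\mu)=2\int\big(g\nabla_xw\cdot\nabla\Phi+F(\uu)\Delta\Phi\big)-2\int\nabla\Phi\cdot\nabla_x(\varphi+G*\bar g)\de\mu .
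\]
The chain rule for Lipschitz functions of one variable gives $\nabla_xF(\uu)=g\nabla_xw$ a.e. Hence the first integral is zero, and \eqref{vir2} follows.
\end{proof}

\subsection{Decay of the density ratios}

\begin{lemma}\label{decay}
There is $\eps_*=\eps_*(n,s)\in(0,s)$ such that $\theta(x,r)=O(r^{\eps_*})$ as $r\to0$, for $\mu$-a.e.\ $x\in D_{1/2}$.
\end{lemma}

\begin{proof}
It is enough to find $\eps=\eps(n,s)\in(0,s)$ such that, for small $r$,
\begin{equation}\label{gain}
\int_{D_1}\theta(z,r)^4\de z\le Cr^{2s+\eps}.
\end{equation}
Indeed, $\theta(x,r)\le2^d\theta(z,2r)$ for $z\in D_r(x)$. Averaging in $z$ and using Fubini's theorem, we get
\[
\int_{D_{1/2}}\theta(x,r)^3\de\mu(x)\le Cr^{-2s}\int_{D_1}\theta(z,2r)^4\de z\le Cr^\eps .
\]
Hence $\sum_j2^{j\eps/2}\theta(x,2^{-j})^3$ is finite $\mu$-a.e., and we can take $\eps_*=\eps/6$.

\smallskip
\emph{Proof of \eqref{gain} for $s\ne1/2$.} For a measure $\nu$ in $\R^{n+1}$, put
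\[
\Theta(x,r)=r^{-d}\nu(B_r(x)),\qquad J(R,r)=r^{-2s}\int_{D_R}\Theta(x,r)^2\de x .
\]
Let $\mathcal M$ be the set of measures on $B_4$, of mass at most one, such that $\Theta(x,\cdot)$ is non-decreasing on $(0,1)$ for all $x\in D_2$. This set is weakly compact. We claim that $\omega(\rho)=\sup_{\mathcal M}J(1,\rho)$ tends to zero as $\rho\to0$.

Let $\nu_j\to\nu$ in $\mathcal M$ and $\rho_j\to0$. For $\rho_j<t<1/4$, monotonicity and Fubini's theorem give
\begin{align*}
J_j(1,\rho_j)&\le\rho_j^{-n}\int_{D_1}\Theta_j(x,t)\,\nu_j(B_{\rho_j}(x))\de x\\
&\le Ct^{-d}\,(\nu_j\otimes\nu_j)\big\{(Z,Z'):\dist(Z,D_1)\le\rho_j,\ |Z-Z'|\le2t\big\}.
\end{align*}
Therefore $\limsup_jJ_j(1,\rho_j)\le C\int_{\overline{D_1}}\Theta(z,3t)\de\nu(z)$. As $t\to0$, the integrand decreases to the $d$-dimensional density of $\nu$, which exists and is finite. Marstrand's theorem \cite[Theorem 14.10]{Mat} says that such a density can be positive and finite on a set of positive $\nu$-measure only if $d$ is an integer. Here $d$ is not an integer, so the claim follows.

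We now take $\nu=y^a|\nabla\uu|^2\chi_{\{y>0\}}\de X+A'\de x$, where $\mathrm dx$ is Lebesgue measure on $\R^n$. By Proposition \ref{mono}(i) with $\sigma=s$, a suitable $A'$ makes $\Theta=E+Ar^{2s}$ non-decreasing. For $x_0\in D_2$ and $r\le1/4$, rescaling gives
\[
\rho^{-2s}r^{-n}\int_{D_r(x_0)}\Theta(x,\rho r)^2\de x\le C\omega(\rho)\,\Theta(x_0,4r)^2 .
\]
We integrate over $x_0\in D_{R+r}$, where $R+r\le2$, and obtain
\[
J(R,\rho r)\le C\omega(\rho)\,J(R+r,4r).
\]
Fix $\rho<1$ with $C\omega(\rho)\le1/2$, and iterate until the radius lies in $(\rho/4,1]$. The increments of $R$ add up to less than one, so $J(1,r)\le Cr^\eps$. Finally, a cut-off function in \eqref{mu} gives $\theta(x,r)^2\le C\,\Theta(x,2r)$. This proves \eqref{gain}.

\smallskip
\emph{Proof of \eqref{gain} for $s=1/2$.} Now $d=n-1$. We first show that
\begin{equation}\label{isotropy}
\iint\frac{((x-z)\cdot e)^2}{|x-z|^{n+1}}\de\nu(x)\de\nu(z)\ge c(n)>0
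\end{equation}
for every unit vector $e$ and every probability measure $\nu$ on $D_1$ with $\iint|x-z|^{1-n}\de\nu\de\nu<\infty$. The kernel equals $-\frac1{n-1}(x\cdot e)\,\partial_e|x|^{1-n}$. Its Fourier transform is thus a positive multiple of
\[
\partial_e\Big(\frac{\xi\cdot e}{|\xi|}\Big)=\frac{|\xi|^2-(\xi\cdot e)^2}{|\xi|^3}\ge0 .
\]
Since $|\widehat{\nu_\delta}|\ge1/2$ in a fixed ball about the origin, Plancherel's identity gives \eqref{isotropy} for $\nu_\delta$. The finiteness of the energy lets us send $\delta\to0$ by dominated convergence.

Next, $Q(\Phi;\bar\mu)=\int D^2\Phi:\mathrm dT$ for the non-negative matrix-valued measure
\[
T=\iint\Big(\int_0^1\delta_{z+t(x-z)}\de t\Big)\frac{(x-z)\otimes(x-z)}{|x-z|^{n+1}}\de\bar\mu(x)\de\bar\mu(z).
\]
Its mass is at most $C\mu(D_4)$, by Lemma \ref{measure}. Let $\eta$ be a radial mollifier supported in $D_2$ and positive on $\overline{D_1}$, and let $\eta^\rho=\rho^{-n}\eta(\cdot/\rho)$ with $\rho<1/4$. For $x_0\in D_1$, we keep only the pairs of points in $D_\rho(x_0)$ and rescale \eqref{isotropy}. This gives
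\begin{equation}\label{elliptic}
(T*\eta^\rho)(x_0)\ge c\rho^{1-2n}\mu(D_\rho(x_0))^2\,\mathrm{Id}=\frac c\rho\,\theta(x_0,\rho)^2\,\mathrm{Id}.
\end{equation}

Let $q$ be smooth and positive on $\overline{D_3}$, with $\|q\|_{L^n(D_3)}\le1$. By \cite{CNS} there is a smooth convex function $\Xi$ with $\det D^2\Xi=q^n$ in $D_3$ and $\Xi=0$ on $\partial D_3$. Alexandrov's estimate and convexity give $|\Xi|+|\nabla\Xi|\le C$ in $D_2$, and the arithmetic-geometric mean inequality gives $\Delta\Xi\ge nq$. Take a cut-off function $\chi\in C_c^\infty(D_2)$ equal to one on $D_1$, and let $\Phi=(\chi\Xi)*\eta^\rho$. Then $\|\nabla\Phi\|_\infty\le C$ and $\|D^2\Phi\|_\infty\le C/\rho$. The terms in which a derivative falls on $\chi$ are controlled by the mass of $T$. So \eqref{elliptic} and \eqref{vir1} yield
\[
\frac c\rho\int_{D_1}\theta(\cdot,\rho)^2q\le\int\chi\,(T*\eta^\rho):D^2\Xi\le C\mu(D_4)+\frac{C\Lambda}\rho .
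\]
By duality, with $n'=n/(n-1)$,
\[
\|\theta(\cdot,\rho)^2\|_{L^{n'}(D_1)}\le C\big(\rho\,\mu(D_4)+\Lambda\big).
\]
We apply this to $\uu(x_0+r\,\cdot)$, with $x_0\in D_2$ and $r$ small, for which $\Lambda\le r$. Since $\theta$ is bounded and $2n'\le4$, we obtain
\[
r^{-n}\int_{D_r(x_0)}\theta(z,\rho r)^4\de z\le C\rho^{n'}\theta(x_0,4r)+Cr^{n'}.
\]
Now $\int_{D_2}\theta(x_0,4r)\de x_0\le Cr$. Integrating in $x_0$ and choosing $\rho=r^{1/n}$, we conclude that
\[
\int_{D_1}\theta(z,t)^4\de z\le Cr^{n'}=Ct^{1+\frac1{n^2-1}},\qquad t=r^{1+1/n}.
\]
This is \eqref{gain}.
\end{proof}

\subsection{Points of small frequency}

We return to general normalized configurations. Let $N_0$ be the quotient of Proposition \ref{mono} with $\sigma=s$, $K=1$ and $\bar\gamma=s/2$. It is available at every point of $D_6$.

\begin{lemma}\label{clearing}
There is $\eps_0=\eps_0(n,s)\in(0,s/2)$ with the following property. If $N_0(x_0,r)\le\eps_0$ for some $x_0\in D_6$ and $r\le1$, then $\uu$ is continuous near $x_0$ and $\uu(x_0)\ne0$.
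\end{lemma}

\begin{proof}
By the trace versions of \eqref{poincare}, $H(x,r/2)\ge cH(x_0,r)$ for $x\in D_{r/2}(x_0)$ when $\eps_0$ is small. Thus $N_0(x,r/2)\le\eps:=C\eps_0$, and we may assume $\eps<\min\{\eps_*,s/2\}$. Proposition \ref{mono} gives
\begin{equation}\label{slow}
E(x,t)\le\eps H(x,t),\qquad H(x,t)\ge c_xt^{2\eps}\qquad\text{for }x\in D_{r/2}(x_0),\ t\le r/2,
\end{equation}
with $c_x>0$. Let $\mathbf m=\uu(x,t/2)$. Using the same trace bounds again, we see that $|\mathbf m|^2$ is comparable to $H(x,t)$. Moreover, the mean of $|\uu-\mathbf m|^2$ on $D_t(x)$ and its weighted mean on $\partial^+B_t^+(x)$ are at most $C\eps|\mathbf m|^2$.

The trace of $\uu$ takes values in the coordinate axes. So, for small $\eps$, the non-zero vector $\mathbf m$ makes an angle less than $\pi/8$ with a coordinate half-axis. Since $\uu$ is continuous in the cylinder $D_{r/2}(x_0)\times(0,r/4)$, the half-axis is the same at all its points. After relabelling and changing a sign, it is the one containing $\ee_1$. The trace is a.e.\ a vertical limit, so $\uu$ is one-phase in $B_{r/4}^+(x_0)$. Furthermore, for $x$ near $x_0$ and small $t$, both $M(x,t)$ and $\fint_{D_t(x)}w$ are comparable to $H(x,t)^{1/2}$.

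After a dilation, Lemmas \ref{measure} and \ref{decay} apply near $x_0$. For $\mu$-a.e.\ $x$ there, \eqref{vanish} gives $\liminf_{t\to0}M(x,t)=0$, while \eqref{mean} gives $t\,\partial_tM(x,t)=O(t^{\eps_*})$. Hence $M(x,t)=O(t^{\eps_*})$, which contradicts \eqref{slow}. It follows that $\mu=0$ near $x_0$. By \eqref{linear}, $\uu$ is $C^{0,s}$ near $x_0$, and then \eqref{slow} forces $\uu(x_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Let $x\in D_6$. If $N_0(x,r)>\eps_0$ for all $r\le1$, then $|\uu(X)|\le C|X-x|^{\eps_0}$ by Proposition \ref{mono}(iv). Otherwise, by Lemma \ref{clearing}, $\uu$ has a non-zero limit at $x$. Thus $\uu$ has a limit at every point of $D_6$, so it extends continuously, and its zeros in $D_6$ are the points of the first kind. Lemma \ref{glue} gives the H\"older bound.
\end{proof}

\section{Optimal regularity of stationary profiles}\label{sec:opt}

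Theorem \ref{main} will follow from a lower bound on the vanishing order.

\begin{proposition}\label{lower}
If $\uu$ is normalized, then $\gamma(x)\ge\alpha^*$ for every $x\in\Gamma(\uu)\cap D_6$.
\end{proposition}

By Proposition \ref{small}, at the points of $\Gamma(\uu)\cap D_6$ we may use Proposition \ref{mono} with $\sigma=s+\eps_0/2$ and $\bar\gamma=s$. From now on $N$ denotes this quotient. We have
\begin{equation}\label{gammaN}
\gamma(x)=\lim_{r\to0}\min\{N(x,r),s\}=\inf_{r\le1}\min\{N(x,r),s\}.
\end{equation}
Indeed, if the limit is $s$, then $H\le Cr^{2s}$ by (iv). If it is smaller, then $r^{2\sigma}/H\to0$ by (iii), and $rH'/(2H)$ tends to that limit by (ii). In particular, $\gamma$ is upper semicontinuous on $\Gamma(\uu)$. Also $\gamma\ge\eps_0$, by Proposition \ref{small}.

We call \emph{cone} a non-zero configuration $\vv$ that is stationary in the whole half-space, with $\ff=0$, and homogeneous of a degree $\gamma\in(0,s)$. For $z\in\Gamma(\vv)$, homogeneity gives $(E/H)(z,r)=(E/H)(z/r,1)$, which tends to $\gamma$ as $r\to\infty$. Hence
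\begin{equation}\label{top}
\gamma_\vv(z)\le\gamma .
\end{equation}
If equality holds, then $\vv$ is also homogeneous about $z$, and so it is invariant along $\R z$. We denote by $L(\vv)$ the largest subspace of $\R^n$ along which $\vv$ is invariant.

\begin{lemma}\label{blowup}
Let $\uu^j$ be normalized configurations with $k$ components, let $x_j\in\Gamma(\uu^j)$ stay in a compact subset of $D_6$, and let $r_j\to0$. Assume that $N_j(x_j,tr_j)\to\gamma\in(0,s)$ for every $t>0$. Then a subsequence of
\[
\vv^j=\uu^j(x_j+r_j\,\cdot)\,/\,H_j(x_j,r_j)^{1/2}
\]
converges, locally uniformly and in $H^{1,a}_\loc$, to a cone $\vv$ of degree $\gamma$, and the rescaled reaction terms tend to zero uniformly. Moreover,
\begin{itemize}
\item[(a)] $\Gamma(\vv^j)\to\Gamma(\vv)$ locally in the Hausdorff sense;
\item[(b)] if $z_j\in\Gamma(\vv^j)$ and $z_j\to z$, then $\limsup_j\gamma_{\vv^j}(z_j)\le\gamma_\vv(z)$.
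\end{itemize}
\end{lemma}

\begin{proof}
Fix $t\ge1$. For large $j$ we have $N_j(x_j,tr_j)<s$, and Proposition \ref{mono}(iii) gives
\[
E_j(x_j,tr_j)+A(tr_j)^{2\sigma}\le H_j(x_j,tr_j)\le t^{2s}H_j(x_j,r_j).
\]
Thus $\vv^j$ is bounded in $H^{1,a}(B_t^+)$. As $t$ is arbitrary and $\sigma>s$, we also get $r_j^{2\sigma}/H_j(x_j,r_j)\to0$. Since $\sigma\le2s$, the rescaled reaction terms tend to zero.

By \eqref{sup} and Proposition \ref{small}, a subsequence converges to some $\vv$, locally uniformly and weakly in $H^{1,a}_\loc$. The limit satisfies (S1), and $\partial_\nu^av_i=0$ on $\{v_i\ne0\}$. By Lemma \ref{test} it satisfies (S2). Comparing (S2) for $\vv^j$ and for $\vv$, we find $\int y^a\phi|\nabla\vv^j|^2\to\int y^a\phi|\nabla\vv|^2$. So the convergence is strong, and \eqref{inner} passes to the limit. Since $H_\vv(0,1)=1$ and $E_\vv(0,\cdot)=\gamma H_\vv(0,\cdot)$, the limit is a cone of degree $\gamma$.

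Limits of zeros are zeros. Conversely, suppose that a fixed ball about $z\in\Gamma(\vv)$ misses $\Gamma(\vv^j)$ for infinitely many $j$. Then $\vv$ is $C^{0,s}$ near $z$ by \eqref{linear}, contrary to \eqref{top}. This proves (a). Finally, $N_j(x_j+r_jz_j,tr_j)\to(E_\vv/H_\vv)(z,t)$ for every $t$, so (b) follows from \eqref{gammaN}.
\end{proof}

In particular, at every zero with $\gamma(x)<s$ there is a \emph{blow-up}, which is a cone of degree $\gamma(x)$. For $s>1/2$, we call a cone \emph{flat} if it has the form $cP_e\,\ee_i$.

\begin{lemma}\label{cones}
Let $\vv$ be a cone of degree $\gamma$.
\begin{itemize}
\item[(i)] If $\dim L(\vv)\ge n-1$, then $s>1/2$ and $\vv$ is flat.
\item[(ii)] Finitely many successive blow-ups at zeros lead from $\vv$ to a flat cone.
\item[(iii)] We have $s>1/2$ and $\gamma\ge2s-1$, with equality only if $\vv$ is flat.
\end{itemize}
\end{lemma}

\begin{proof}
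(i) In polar coordinates of a half-plane, a non-zero component is $\rho^\gamma\phi(\vartheta)$, where
\[
-(\sin^a\vartheta\,\phi')'=\gamma(\gamma+a)\sin^a\vartheta\,\phi\quad\text{in }(0,\pi),\qquad\gamma(\gamma+a)<s(1-s).
\]
At each endpoint, $\phi$ satisfies either the Dirichlet or the natural Neumann condition. The positive eigenfunction $\cos^{2s}(\vartheta/2)$ shows that $s(1-s)$ is the least Rayleigh quotient of a function vanishing at an endpoint. So $\phi$ vanishes at neither endpoint, and both conditions are of Neumann type. The first two Neumann eigenvalues are $0$ and $2-2s$, with eigenfunctions $1$ and $\cos\vartheta$. Hence $\phi$ is constant and $\gamma=-a=2s-1$. By segregation, only one component is non-zero.

(ii) Let $L=L(\vv)$ have dimension at most $n-2$. We claim that $\Gamma(\vv)\ne L$. Otherwise, as $\R^n\setminus L$ is connected, all components but one have zero trace, and the remaining one has zero Neumann datum outside $L$. A cut-off function of the $\eps$-neighborhood of $L$ has energy $O(\eps^{2-2s})$ on bounded sets, so the Neumann condition holds across $L$. Then $\vv$ is locally $C^{0,s}$ by \eqref{linear}, which is impossible since $\gamma<s$.

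A blow-up at $z\in\Gamma(\vv)\setminus L$ is a cone of degree at most $\gamma$, by \eqref{top}. It is invariant along $L\oplus\R z$, by the homogeneity of $\vv$. After finitely many steps, (i) applies.

(iii) The degrees do not increase along this chain, so $s>1/2$ and $\gamma\ge2s-1$. Suppose $\gamma=2s-1$. Then equality holds in \eqref{top} at every zero, because each blow-up has degree at least $2s-1$. Thus $\Gamma(\vv)=L(\vv)$, and the claim in (ii) shows that $\dim L(\vv)\ge n-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower} and Theorem \ref{main}]
If $\gamma(x)<s$, we apply Lemma \ref{cones}(iii) to a blow-up at $x$, and get $s>1/2$ and $\gamma(x)\ge2s-1$. This proves the proposition. By \eqref{gammaN}, $N(x,r)\ge\alpha^*$ for all $x\in\Gamma(\uu)\cap D_6$ and $r\le1$. Proposition \ref{mono}(iv) and Lemma \ref{glue} now give
\[
[\uu]_{C^{0,\alpha^*}(B_5^+)}\le C(n,s)
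\]
for every normalized configuration. The theorem follows from Lemma \ref{bounded} by scaling and covering, with interior estimates away from $\{y=0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonlocal}]
Let $\mathbf U$ be the $L_a$-harmonic extension of $\uu$. The first family of variations gives (S2) in the half-balls over $\Omega$. Let $\Psi$ be as in \eqref{inner}, with trace $\phi$. The energy of $\mathbf U\circ(\mathrm{id}+t\nabla\Psi)$ is at least $[\uu\circ(\mathrm{id}+t\nabla\phi)]^2_{H^s}$, with equality at $t=0$. Both quantities are differentiable in $t$ by a change of variables, so their derivatives at $0$ agree. This gives \eqref{inner}, and Theorem \ref{main} applies.
\end{proof}

\section{Self-segregated solutions}\label{sec:self}

In the first two subsections $s>1/2$. We begin with the points whose order is close to the least possible value.

\subsection{Regularity of the free boundary near flat points}

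\begin{proposition}\label{allard}
For every $\alpha\in(0,2-2s)$ there is $\delta_0=\delta_0(n,s,k,\alpha)\in(0,1-s)$ with the following property. Let $\uu$ be normalized, $0\in\Gamma(\uu)$ and $\gamma(0)<2s-1+\delta_0$. Then, near the origin, $\uu$ is one-phase up to relabelling and sign, $\Gamma(\uu)$ is a $C^{1,\alpha}$ hypersurface, and $\gamma\equiv2s-1$ on it.
\end{proposition}

\begin{proof}
Take any sequence $\uu^j$ with $\gamma_j(0)<2s-1+1/j$, and write $\Gamma_j=\Gamma(\uu^j)$. It suffices to prove the conclusion for large $j$. In this proof constants may also depend on $\alpha$.

By \eqref{gammaN} and Proposition \ref{lower}, there are $R_j\in(0,1)$ such that $2s-1\le N_j(x,r)<2s-1+1/j$ for $x\in\Gamma_j\cap D_{R_j}$ and $r\le R_j$. We replace $\uu^j$ with $\uu^j(R_j\,\cdot/j)$. Lemmas \ref{blowup} and \ref{cones} then give the following property.
\begin{itemize}
\item[($*$)] For any bounded sequences $x_j\in\Gamma_j$ and $r_j>0$, the rescalings of $\uu^j$ at $(x_j,r_j)$ converge along subsequences to flat cones, and so do their zero sets.
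\end{itemize}

\emph{Step 1: reduction to a measure.} Let $X_j\in B_{20}^+$, let $x_j$ be a nearest point of $\Gamma_j$, and let $r_j=|X_j-x_j|$. By ($*$), the points $(X_j-x_j)/r_j$ accumulate at distance one from the limiting hyperplane, where the flat cone is not zero. Hence, for large $j$, every value of $\uu^j$ in $B_{20}^+$ is non-zero and makes an angle less than $\pi/8$ with a coordinate half-axis. As in Lemma \ref{clearing}, we may assume that $\uu^j$ is one-phase in $B_{20}^+$.

Let $\mu_j$ be the measure \eqref{mu}. It is supported in $\Gamma_j$, by Lemma \ref{test}. The measure associated with $P_e$ is a positive multiple of $\Hm^{n-1}|_{e^\perp}$, and \eqref{mu} passes to the limit in ($*$). Fix $\tau>0$ with
\[
\tau<2s-1,\qquad\alpha+\tau<2-2s .
\]
For large $j$, all $x\in\Gamma_j\cap D_4$ and all $r\le4$, we then have $\mu_j(D_r(x))>0$ and
\begin{equation}\label{doubling}
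2^{n-1-\tau}\le\frac{\mu_j(D_{2r}(x))}{\mu_j(D_r(x))}\le2^{n-1+\tau}.
\end{equation}
Likewise, the covariance matrix of the normalized restriction of $\mu_j$ to $D_r(x)$ has $n-1$ eigenvalues larger than $cr^2$. Consequently, for affine functions $\ell,\ell'$ with unit gradients,
\begin{equation}\label{planes}
\min_\pm\ \sup_{D_r(x)}|\ell\pm\ell'|^2\le C\fint_{D_r(x)}(\ell^2+\ell'^2)\de\mu_j .
\end{equation}
Indeed, the right-hand side controls the values of $\ell$ and $\ell'$ at the barycenter, and the distance of their gradients from the last eigendirection.

For $x\in\Gamma_j\cap D_1$ and $r\le1$, define
\[
\beta_j(x,r)^2=\min_\ell\ r^{-2}\fint_{D_r(x)}\ell^2\de\mu_j ,
\]
where $\ell$ ranges over the affine functions with unit gradient. Let $\ell_{x,r}$ be a minimizer. By ($*$), $\sup\beta_j\to0$. We claim that, for large $j$,
\begin{equation}\label{beta}
\sup\big\{r^{-\alpha}\beta_j(x,r):\ x\in\Gamma_j\cap D_1,\ 0<r\le1\big\}<\infty .
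\end{equation}

\emph{Step 2: choice of a scale.} Suppose that \eqref{beta} fails along a subsequence. The supremum restricted to $r\ge t$ is finite, and it diverges as $t\to0$. We can therefore choose $x_j$, and $r_j$ as small as we wish, so that $\eps_j=\beta_j(x_j,r_j)$ satisfies
\begin{equation}\label{choice}
\eps_j\ge jr_j^\alpha,\qquad\beta_j(x_j,Rr_j)\le2R^\alpha\eps_j\quad\text{for }1\le R\le1/r_j .
\end{equation}
Let $\nu_j=\bar\mu_j(x_j+r_j\,\cdot)/\mu_j(D_{r_j}(x_j))$. Rescaling \eqref{vir2}, we get
\begin{equation}\label{drift}
|Q(\Phi;\nu_j)|\le\kappa_j\int|\nabla\Phi|\de\nu_j\qquad\text{for }\Phi\in C_c^2(D_{1/r_j}),
\end{equation}
where $\kappa_j=Cr_j^{d+1}/\mu_j(D_{r_j}(x_j))$. By \eqref{doubling}, $\kappa_j\le Cr_j^{2-2s-\tau}/\mu_j(D_4)$. We take $r_j\le1/j$ so small that $\kappa_j\le r_j^\alpha$. Then $\kappa_j=o(\eps_j)$.

After a rotation, the rescaled minimizer $\ell_{x_j,r_j}$ is $\ell_j(x)=x_n-b_j$. Since $\eps_j\to0$, we may assume that $\nu_j\rightharpoonup\nu=c\,\Hm^{n-1}|_{\{x_n=0\}}$ and $b_j\to0$. Set $h_j=\ell_j/\eps_j$. The minimality of $\ell_j$ gives
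\begin{equation}\label{orth}
\int_{D_1}h_j^2\de\nu_j=1,\qquad\int_{D_1}h_j\de\nu_j=\int_{D_1}x_ih_j\de\nu_j=0\quad(i<n).
\end{equation}
For all $R\ge1$ we have
\[
\nu_j(D_R)\le CR^{n-1+\tau},\qquad\fint_{D_R}h_j^2\de\nu_j\le CR^{2+2\alpha}.
\]
The first bound follows from \eqref{doubling}. For $R\le1/r_j$, the second follows by summing \eqref{planes} over dyadic radii and using \eqref{choice}. For $R>1/r_j$, we simply use $|h_j|\le2R/\eps_j\le2R^{1+\alpha}$ in $D_R$. Summing over annuli, we obtain
\begin{equation}\label{tail}
\int_{\{|z|>R\}}\frac{|z|+|h_j(z)|}{|z|^{d+2}}\de\nu_j(z)\le CR^{\alpha+\tau-(2-2s)} .
\end{equation}
At small scales, \eqref{doubling} gives, for fixed $R$, large $j$, $x\in D_R\cap\supp\nu_j$ and $t\le1$,
\begin{equation}\label{local}
\nu_j(D_t(x))\ge c_Rt^{n-1+\tau},\qquad\int_{D_t(x)}\frac{\mathrm d\nu_j(z)}{|x-z|^d}\le C_Rt^{2s-1-\tau}.
\end{equation}

\emph{Step 3: a Caccioppoli inequality.} Let $\chi\in C_c^\infty(D_{2R})$ equal one on $D_R$, and let $\Phi=\chi^2\ell_j^2$. Then $D^2\Phi\ge\chi^2e_n\otimes e_n-C_R\,\ell_j^2\,\mathrm{Id}$. Integrating along the segment from $z$ to $x$, we find
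\begin{multline*}
(\nabla\Phi(x)-\nabla\Phi(z))\cdot(x-z)\\
\ge\chi_{D_R\times D_R}(x,z)\,(x_n-z_n)^2-C_R\big(\ell_j(x)^2+\ell_j(z)^2\big)|x-z|^2 .
\end{multline*}
We use this for $x,z\in D_{4R}$, and control the last term by \eqref{local}. For $x\in D_{2R}$ and $z\notin D_{4R}$, the left-hand side is bounded in absolute value by $C_R\big(\ell_j(x)^2|z|+|\ell_j(x)||\ell_j(z)|\big)$, and we use \eqref{tail}. Up to symmetry, the other pairs give no contribution. The right-hand side of \eqref{drift} is at most $C_R\kappa_j\eps_j$. Dividing by $\eps_j^2$, we obtain
\begin{equation}\label{cacc}
\iint_{D_R\times D_R}\frac{(h_j(x)-h_j(z))^2}{|x-z|^{d+2}}\de\nu_j\de\nu_j\le C_R .
\end{equation}

\emph{Step 4: the linearized equation.} Along a subsequence, $h_j\nu_j\rightharpoonup h\nu$ with $h\in L^2_\loc(\R^{n-1})$. By \eqref{tail}, $(1+|x|)^{-d-2}h$ is integrable on $\R^{n-1}$. Given $\phi\in C_c^\infty(\R^n)$, we use \eqref{drift} with $\Phi=\ell_j\phi$ and divide by $\eps_j$. The right-hand side tends to zero. The numerator in $Q/\eps_j$ is
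\begin{equation}\label{numerator}
(\phi(x)-\phi(z))(h_j(x)-h_j(z))+\big(h_j(x)\nabla\phi(x)-h_j(z)\nabla\phi(z)\big)\cdot(x-z).
\end{equation}
It is bounded by $C_\phi\big(|h_j(x)-h_j(z)||x-z|+|h_j(z)||x-z|^2\big)$. By \eqref{local}, \eqref{cacc} and the Cauchy--Schwarz inequality, the pairs with $|x-z|<t$ contribute $O(t^{(2s-1-\tau)/2})$, uniformly in $j$.

Let $\zeta\in C_c^\infty(D_1)$ be a radial cut-off function equal to one on $D_{1/2}$, and let $K_t(z)=(1-\zeta(z/t))|z|^{-d-2}$. The expression \eqref{numerator} is linear in $h_j$. Its integral against $K_t(x-z)$ thus passes to the limit, by weak convergence and \eqref{tail}. In the limit the terms with $\nabla\phi$ disappear, since $zK_t(z)$ is odd and integrable on $\R^{n-1}$. We get
\[
\int_{\R^{n-1}}h(x)\int_{\R^{n-1}}(\phi(x)-\phi(z))K_t(x-z)\de z\de x=O\big(t^{(2s-1-\tau)/2}\big).
\]
Note that $d+2=(n-1)+(3-2s)$. Letting $t\to0$, we conclude that $(-\Delta)^{3/2-s}h=0$ in $\R^{n-1}$, in the sense of distributions. By \cite{Fall}, for $0<\varsigma<1$ every distributional solution of $(-\Delta)^\varsigma h=0$ in $\R^m$ with $(1+|x|)^{-m-2\varsigma}h\in L^1$ is affine. The orthogonality relations in \eqref{orth} pass to the limit, so $h=0$.

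For $x\in D_1\cap\supp\nu_j$, let $h_j^t(x)$ be the average of $h_j$ with respect to $\zeta((z-x)/t)\de\nu_j(z)$. For fixed $t$, these averages tend to zero uniformly, because $h=0$. On the other hand, Jensen's inequality, \eqref{local} and \eqref{cacc} give
\[
\int_{D_1}|h_j-h_j^t|^2\de\nu_j\le Ct^{3-2s-\tau}.
\]
For small $t$ this contradicts $\int_{D_1}h_j^2\de\nu_j=1$. The claim \eqref{beta} is proved.

\emph{Step 5: conclusion.} Fix a large $j$ and drop the index. Constants may now depend on $\uu$. By \eqref{planes} and \eqref{beta}, with suitable signs, $\ell_{x,r}$ converges as $r\to0$ to a function $e_x\cdot(z-x)$, and differs from it by at most $Cr^{1+\alpha}$ in $D_r(x)$. For $x,z\in\Gamma$ near the origin, we compare $\ell_{x,2r}$ and $\ell_{z,r}$ in $D_r(z)$, with $r=|x-z|$. Orienting $e_x$ close to $e_0$, we find
\[
|e_x-e_z|\le C|x-z|^\alpha,\qquad|e_x\cdot(z-x)|\le C|x-z|^{1+\alpha}.
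\]
By Whitney's extension theorem, near the origin $\Gamma$ is contained in a $C^{1,\alpha}$ graph $\mathcal N$.

Suppose that $z\in\mathcal N\setminus\Gamma$ is very close to the origin. Let $x$ be a nearest point of $\Gamma$, and let $r=|z-x|$. In $D_{2r}(x)$, by ($*$), $\Gamma$ is within a small multiple of $r$ of a hyperplane in the Hausdorff distance. Since $\Gamma\subset\mathcal N$, this hyperplane is close to the tangent plane of $\mathcal N$ at $x$, and hence passes close to $z$. So $\dist(z,\Gamma)<r/2$, a contradiction. Thus $\Gamma=\mathcal N$ near the origin.

Finally, let $\vv$ be a blow-up at a point $x$ of this hypersurface. By Lemma \ref{blowup}(a), $\Gamma(\vv)=e^\perp$ with $e=e_x$. Both $v_1$ and $P_e$ are non-negative and non-trivial, vanish on $e^\perp$, and have zero Neumann datum elsewhere. Let $\phi$ be a radially decreasing cut-off function. We test the equation of $v_1$ with $\phi(P_e-\eps)_+$ and that of $P_e$ with $\phi(v_1-\eps)_+$. Subtracting and letting $\eps\to0$, we get
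\[
0=\int y^a(P_e\nabla v_1-v_1\nabla P_e)\cdot\nabla\phi=\big(\gamma(x)-(2s-1)\big)\int y^aP_e\,v_1\frac{\phi'(|X|)}{|X|}.
\]
Hence $\gamma(x)=2s-1$.
\end{proof}

\subsection{Regularity away from the self-segregation set}

\begin{proof}[Proof of Theorem \ref{structure}]
The statements are local and the order \eqref{order} is invariant under scaling, so we may work with normalized configurations. Part (ii) is Proposition \ref{allard}. That proposition also shows that, for a fixed $\delta_0>0$, the order takes no value in $(2s-1,2s-1+\delta_0)$.

We next prove that $\{\gamma<s\}\subset\overline\Sigma$. Suppose that a blow-up of a configuration at $x$ has a zero of order $2s-1$. By Lemma \ref{blowup}(a) and (b), the configuration has zeros of order less than $2s-1+\delta_0$ arbitrarily close to $x$. These zeros have order exactly $2s-1$. Now let $\gamma(x)<s$. By Lemma \ref{cones}(ii), a finite chain of blow-ups starting at $x$ ends with a flat cone. Applying the previous observation backwards along the chain, we obtain $x\in\overline\Sigma$.

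Thus $\gamma=s$ at all zeros outside $\overline\Sigma$. Proposition \ref{mono}(iv) and Lemma \ref{glue}, with $\alpha=s$, give the local $C^{0,s}$ regularity there, and the estimate when $\Sigma=\emptyset$. A $C^{0,\beta}$ bound with $\beta>2s-1$ near a point of $\Sigma$ would contradict \eqref{order}. This proves (i).

For the dimension bound we use Federer's reduction. Let $S(\uu)=\{2s-1+\delta_0\le\gamma<s\}$, and suppose that $\Hm^t(S(\uu))>0$ for some $t>n-2$. At $\Hm^t$-a.e.\ $x\in S(\uu)$ there are $r_j\to0$ with $\Hm^t_\infty(S(\uu)\cap D_{r_j}(x))\ge cr_j^t$. Let $\vv$ be a blow-up along these radii. By Lemma \ref{blowup}(b) and \eqref{top}, the limit points of the rescaled sets lie in the closed set $S(\vv)$. Hence $\Hm^t(S(\vv))>0$. Then $\vv$ is not flat, so $\dim L(\vv)\le n-2$, and we can repeat the argument at a point of $S(\vv)\setminus L(\vv)$. Each repetition increases $\dim L$, which is impossible after finitely many steps. For $n=1$, the bound in dimension two, applied after adding a variable, shows that $S(\uu)$ is empty.
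\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Proposition \ref{examples}]
We use symmetric criticality, in the spirit of \cite{Pal}. Suppose that $\uu$ has segregated traces, and that each $u_i$ locally minimizes the energy among the functions vanishing on a closed set $Z_i\subset\R^n$. Then (S1) and (S2) hold. Suppose also that a finite subgroup of $O(n)$ permutes the components, and that the flow of every equivariant field tangent to $\{y=0\}$ preserves each $Z_i$. The quantity $\sum_i\mathcal B(u_i;Y)$ does not change when $Y$ is averaged over the group. For the averaged field it is zero, by minimality. Hence $\uu$ is stationary, and it belongs to $\mathcal G^s(B_1^+)$ by Theorem \ref{main}.

For $n=1$ we take the reflection $x\mapsto-x$, whose equivariant fields vanish at the origin. The argument applies to $(U_+,U_-)$, with the two half-lines as the sets $Z_i$. For $s>1/2$ it also applies to $P_e$, with $Z_1=\{0\}$.

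Now let $n=2$ and $s>1/2$. Functions in $H^{1,a}(\partial^+B_1^+)$ have continuous traces on the equator. Among those vanishing at its $m$ intersection points with $K_m$, let $\phi_m\ge0$ minimize the weighted Rayleigh quotient, and let $\lambda_m>0$ be the minimum. The minimizer is unique up to a factor, so it is invariant under the dihedral group of $K_m$. Define $\gamma_m>0$ by $\gamma_m(\gamma_m+2-2s)=\lambda_m$. By separation of variables, $v_m=|X|^{\gamma_m}\phi_m(X/|X|)$ locally minimizes the energy among the functions vanishing on $K_m$. Equivariant fields vanish at the origin and are tangent to each half-line of $K_m$. So $v_m\in\mathcal G^s(B_1^+)$.

Let $e^1,\dots,e^m\in\R^2$ be unit normals to the half-lines, and use $\psi=\min_lP_{e^l}$ as a competitor on the half-sphere. Each $P_{e^l}$ has Rayleigh quotient $2s-1$, and therefore
\[
\lambda_m\int_{\partial^+B_1^+}y^a\psi^2\le m(2s-1)\int_{\partial^+B_1^+}y^aP_{e^1}^2 .
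\]
As $s\downarrow1/2$, both integrals tend to $2\pi$. Hence $\gamma_m\to0$, and $\gamma_m<s$ for $s$ close to $1/2$. Then $v_m$ is a cone. For $m\ge3$ it is not flat, so $\gamma_m>2s-1$ by Lemma \ref{cones}(iii). Adding variables gives all the examples in higher dimensions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W.~K. Allard. On the first variation of a varifold. \emph{Ann. of Math.}, 95:417--491, 1972.

\bibitem{AGT} N.~J. Alves, L.~Grafakos, and A.~E. Tzavaras. A bilinear fractional integral operator for Euler--Riesz systems. arXiv:2409.18309.

\bibitem{AT} N.~J. Alves and A.~E. Tzavaras. Lower bounds for Riesz interaction functionals. arXiv:2611.03215.

\bibitem{BK} H.~Brezis and T.~Kato. Remarks on the Schr\"odinger operator with singular complex potentials. \emph{J. Math. Pures Appl.}, 58:137--151, 1979.

\bibitem{CL} L.~Caffarelli and F.-H. Lin. Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries. \emph{J. Amer. Math. Soc.}, 21:847--862, 2008.

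\bibitem{CNS} L.~Caffarelli, L.~Nirenberg, and J.~Spruck. The Dirichlet problem for nonlinear second-order elliptic equations I. Monge--Amp\`ere equation. \emph{Comm. Pure Appl. Math.}, 37:369--402, 1984.

\bibitem{CSS} L.~Caffarelli, S.~Salsa, and L.~Silvestre. Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian. \emph{Invent. Math.}, 171:425--461, 2008.

\bibitem{CS} L.~Caffarelli and L.~Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem{CTV} M.~Conti, S.~Terracini, and G.~Verzini. A variational problem for the spatial segregation of reaction-diffusion systems. \emph{Indiana Univ. Math. J.}, 54:779--815, 2005.

\bibitem{DHN} G.~De Philippis, J.~Hirsch, and M.~Nahon. Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems. arXiv:2609.12180.

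\bibitem{DT} D.~De Silva and S.~Terracini. Segregated configurations involving the square root of the laplacian and their free boundaries. \emph{Calc. Var. Partial Differential Equations}, 58, 2019.

\bibitem{Due} M.~Duerinckx. Mean-field limits for some Riesz interaction gradient flows. \emph{SIAM J. Math. Anal.}, 48:2269--2300, 2016.

\bibitem{FKS} E.~Fabes, C.~Kenig, and R.~Serapioni. The local regularity of solutions of degenerate elliptic equations. \emph{Comm. Partial Differential Equations}, 7:77--116, 1982.

\bibitem{Fall} M.~M. Fall. Entire $s$-harmonic functions are affine. \emph{Proc. Amer. Math. Soc.}, 144:2587--2592, 2016.

\bibitem{FRS} A.~Figalli, X.~Ros-Oton, and J.~Serra. Generic regularity of free boundaries for the obstacle problem. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 132:181--292, 2020.

\bibitem{IF} \emph{Improvement of flatness for stationary nonlocal minimal surfaces}. Preprint, arXiv:2612.16649.

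\bibitem{KW} D.~Kriventsov and G.~S. Weiss. Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries. \emph{Comm. Pure Appl. Math.}, 78, 2025.

\bibitem{Mat} P.~Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{MPS} V.~Millot, M.~Pegon, and A.~Schikorra. Partial regularity for fractional harmonic maps into spheres. \emph{Arch. Ration. Mech. Anal.}, 242:747--825, 2021.

\bibitem{MSW} V.~Millot, Y.~Sire, and K.~Wang. Asymptotics for the fractional Allen--Cahn equation and stationary nonlocal minimal surfaces. \emph{Arch. Ration. Mech. Anal.}, 231:1129--1216, 2019.

\bibitem{Nek} A.~Nekvinda. Characterization of traces of the weighted Sobolev space $W^{1,p}(\Omega,d_M^\epsilon)$ on $M$. \emph{Czechoslovak Math. J.}, 43:695--711, 1993.

\bibitem{NTTV} B.~Noris, H.~Tavares, S.~Terracini, and G.~Verzini. Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition. \emph{Comm. Pure Appl. Math.}, 63:267--302, 2010.

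\bibitem{Pal} R.~S. Palais. The principle of symmetric criticality. \emph{Comm. Math. Phys.}, 69:19--30, 1979.

\bibitem{Res} D.~Restrepo. On the regularity of stationary solutions to free boundary problems. arXiv:2611.25345.

\bibitem{Serra} J.~Serra. Regularity for fully nonlinear nonlocal parabolic equations with rough kernels. \emph{Calc. Var. Partial Differential Equations}, 54:615--629, 2015.

\bibitem{Serre} D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1209--1234, 2018.

\bibitem{SZ} N.~Soave and A.~Zilio. Uniform bounds for strongly competing systems: the optimal Lipschitz case. \emph{Arch. Ration. Mech. Anal.}, 218:647--697, 2015.

\bibitem{TT} H.~Tavares and S.~Terracini. Regularity of the nodal set of segregated critical configurations under a weak reflection law. \emph{Calc. Var. Partial Differential Equations}, 45:273--317, 2012.

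\bibitem{TVZ1} S.~Terracini, G.~Verzini, and A.~Zilio. Uniform H\"older bounds for strongly competing systems involving the square root of the laplacian. \emph{J. Eur. Math. Soc.}, 18:2865--2924, 2016.

\bibitem{TVZ2} S.~Terracini, G.~Verzini, and A.~Zilio. Uniform H\"older regularity with small exponent in competition-fractional diffusion systems. \emph{Discrete Contin. Dyn. Syst.}, 34:2669--2691, 2014.

\bibitem{TZ} G.~Tortone and A.~Zilio. Regularity results for segregated configurations involving fractional Laplacian. arXiv:1901.01196. Statements are cited as in the arXiv version.

\bibitem{WW} K.~Wang and J.~Wei. On the uniqueness of solutions of a nonlocal elliptic system. \emph{Math. Ann.}, 365:105--153, 2016.

\end{thebibliography}
\end{document}
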